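\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Smooth Schubert divisors via divided differences]{Quantum cohomology of smooth Schubert divisors of $F\ell_n$ via divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Li, Song, Xiong and Yang on the quantum cohomology of a smooth Schubert divisor $X$ of $F\ell_n$: the Borel-type presentation, the quantum Monk-Chevalley formula, and the identification of the quantum Schubert polynomials. A dimension count on $X\times X$ lets us express all two-point Gromov-Witten invariants of $X$ by divided differences. The rest is a brief computation with polynomials. No $J$-function, mirror theorem or curve neighborhood theorem is used.
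\end{abstract}

\maketitle

\section{Introduction}

Li, Rietsch and Yang \cite{LRY} conjecture that the quantum cohomology of a smooth Fano Schubert variety, with the quantum parameters inverted, is the Jacobi ring of a Lie-theoretic superpotential. One case in which they confirm this is the divisor
$$X=\{V_\bullet\in F\ell_n\mid F_1\subset V_{n-1}\}$$
in the variety $F\ell_n$ of complete flags in $\bbC^n$, where $F_1$ is a fixed line. Their verification rests on the description of $QH^*(X)$ by Li, Song, Xiong and Yang \cite{LSXY}. The purpose of this paper is to derive that description directly from the definition of the quantum product. We take $n\geq 3$, as $X$ is a point for $n=2$.

Quantum Schubert calculus asks for a presentation of the ring, a multiplication rule, and polynomials representing the Schubert classes. For $F\ell_n$, the presentation is due to Givental and Kim \cite{GiKi} and Ciocan-Fontanine \cite{CF}, while the Monk rule and the polynomials are due to Fomin, Gelfand and Postnikov \cite{FGP}. Among non-homogeneous Schubert varieties, odd symplectic Grassmannians were treated in \cite{Pec, MiSh}, and certain blowups of Grassmannians in \cite{HKLS}. For $X$, all three questions were answered in \cite{LSXY}. Recently Chen and Kalashnikov \cite{ChKa} extended the presentation, equivariantly, to a larger family of smooth Schubert varieties, and defined quantum Schubert polynomials for them. They build on a theorem of Gu and Kalashnikov \cite{GuKa}, and hence on the abelian/non-abelian correspondence and the toric mirror theorem.

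The next four statements are \cite[Theorems 1.2, 1.3, 1.6 and 1.7]{LSXY}, and we prove all of them. Let $M_k$ be the tridiagonal $k\times k$ matrix with diagonal $x_1,\dots,x_k$, superdiagonal $q_1,\dots,q_{k-1}$ and subdiagonal $-1,\dots,-1$. Changing the last column of $M_n$, set
$$M_X=\begin{pmatrix}
x_1&q_1\\
-1&\ddots&\ddots\\
&\ddots&x_{n-2}&q_{n-2}&-q_{n-1}q_{n-2}\\
&&-1&x_{n-1}&-q_{n-1}x_{n-1}\\
&&&-1&x_n
\end{pmatrix}.$$
Define $E_i^k$ and $\hat E_i^n$ in $\bbZ[x,q]=\bbZ[x_1,\dots,x_n,q_1,\dots,q_{n-1}]$ by
$$P_k:=\det(I_k+\lambda M_k)=\sum_iE_i^k\lambda^i,\qquad \hat P_n:=\det(I_n+\lambda M_X)=\sum_i\hat E_i^n\lambda^i.$$
At $q=0$, $E_i^k$ becomes the elementary symmetric polynomial $e_i^k$ in $x_1,\dots,x_k$. Let $\mathcal S_i$ be the tautological subbundle of rank $i$.

\begin{thm}[Borel-type ring presentation]\label{thm:pres}
There is an isomorphism of $\bbZ[q]$-algebras
$$\Psi_q: QH^*(X,\bbZ)\longrightarrow \bbZ[x,q]\big/\big(\hat E_1^n,\dots,\hat E_{n-1}^n,E_{n-1}^{n-1}\big)$$
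that takes $c_1((\mathcal S_i/\mathcal S_{i-1})^\vee|_X)$ to $[x_i]$ for each $i$.
\end{thm}

The Schubert classes $\sigma^u$ of $F\ell_n$ with $u\leq w_0s_{n-1}$ restrict to a basis $\{\xi^u\}$ of $H^*(X,\bbZ)$. For $a<b$, let $t_{ab}$ be the transposition of $a$ and $b$, and put $q_{ab}=q_a\cdots q_{b-1}$. Given $a\leq k<b$, we write $u\lessdot_k ut_{ab}$ if $\ell(ut_{ab})=\ell(u)+1$, and $u\lessdot_k^q ut_{ab}$ if $\ell(ut_{ab})=\ell(u)-\ell(t_{ab})$.

\begin{thm}[Quantum Monk-Chevalley formula]\label{thm:monk}
For $1\leq k<n$ and $u\leq w_0s_{n-1}$,
\begin{align*}
\xi^{s_k}\star\xi^u={}&\sum_{u\lessdot_k ut_{ab}\leq w_0s_{n-1}}\xi^{ut_{ab}}
+\sum_{u\lessdot_k^q ut_{ab},\ b<n}q_{ab}\,\xi^{ut_{ab}}\\
&+\sum_{(w,a):\ u\lessdot_{n-1}wt_{an}\lessdot_k^q w}q_{an}\,\xi^w
-\delta_{k,n-1}\,q_{n-1}\,\xi^u.
\end{align*}
\end{thm}

The Schubert polynomial $\mathfrak S_w$ of $w\in S_n$ is uniquely an integral combination of the products $e^1_{i_1}\cdots e^{n-1}_{i_{n-1}}$ with $0\leq i_k\leq k$. Replacing each $e_i^k$ by $E_i^k$ gives the quantum Schubert polynomial $\mathfrak S_w^q$ of \cite{FGP}.

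\begin{thm}[Quantum Schubert polynomials]\label{thm:poly}
If $w\leq w_0s_{n-1}$, then $\Psi_q(\xi^w)=[\mathfrak S_w^q]$.
\end{thm}

\begin{thm}[Quantum Lefschetz homomorphism]\label{thm:hom}
The assignments $\sigma^{s_i}\mapsto\xi^{s_i}$ and $q_i\mapsto q_i$ for $i\leq n-2$, together with
$$\sigma^{s_{n-1}}\mapsto\xi^{s_{n-1}}+q_{n-1},\qquad q_{n-1}\mapsto q_{n-1}\xi^{s_{n-1}}+q_{n-1}^2,$$
extend to a ring homomorphism $QH^*(F\ell_n,\bbZ)\to QH^*(X,\bbZ)$.
\end{thm}

We deduce these theorems from one formula. For $g\in\bbZ[x]$, let $\overline g\in H^*(X,\bbZ)$ be its value at $x_i=c_1((\mathcal S_i/\mathcal S_{i-1})^\vee|_X)$, computed with the cup product. Using the divided differences $\partial_w$, define operators on $\bbZ[x]$ by
\begin{equation}\label{eq:T}
T_{ab}\,g=\begin{cases}\partial_{t_{ab}}g,&\text{if }b<n,\\
\partial_{t_{an}}(-x_ng)-\delta_{a,n-1}\,g,&\text{if }b=n.\end{cases}
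\end{equation}
Let $\alpha_{ab}$ be the curve class with $q^{\alpha_{ab}}=q_{ab}$.

\begin{thm}[Two-point invariants]\label{thm:two}
For $f,g\in\bbZ[x]$ and $d\neq0$, the genus zero Gromov-Witten invariants of $X$ satisfy
$$\langle\overline f,\overline g\rangle_d=\begin{cases}\int_X\overline f\cup\overline{T_{ab}\,g},&\text{if }d=\alpha_{ab}\text{ for some }a<b,\\ 0,&\text{otherwise}.\end{cases}$$
\end{thm}
\noindent This is Theorem \ref{thm:monk} in operator form. The geometry produces this form naturally, and the other theorems follow from it with no analysis of Bruhat covers.

\begin{example}
Let $n=4$ and $g=\mathfrak S_{s_3s_2}=x_1^2+x_1x_2+x_2^2$. Then $T_{14}g=T_{34}g=0$ and $T_{24}g=\partial_2\partial_3\partial_2(-x_4g)=1$. So the quantum part of $\xi^{s_3}\star\xi^{s_3s_2}$ is $q_2q_3$, in agreement with \cite[Example 1.4]{LSXY}.
\end{example}

\subsection*{Notable features of the proof}
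\begin{enumerate}
\item In \cite{LSXY}, Theorem \ref{thm:monk} is proved by treating four kinds of degrees separately. That proof uses the quantum Monk rule for $F\ell_n$, a decomposition of a locus of stable maps, the curve neighborhood theorem of \cite{BuMi}, and an extra argument for the degrees $(0,\dots,0,1,\dots,1,2)$. We count the dimension of the set of \emph{pairs} of endpoints, using that both lie on $X$. The single inequality \eqref{eq:count} then covers all degrees. The negative term of the formula appears as the diagonal of $X\times X$.
\item In \cite{LSXY}, Theorem \ref{thm:pres} comes from the $J$-function of $F\ell_n$, the quantum Toda operators and the quantum Lefschetz theorem, and Theorem \ref{thm:poly} comes from transition equations. Here both follow from one short induction, Lemma \ref{lem:elem}.
\item Our inputs are classical Schubert calculus and the basic properties of Gromov-Witten invariants listed in Section \ref{sec:qh}. The ring $QH^*(F\ell_n)$ is used only for Theorem \ref{thm:hom}, whose statement involves it. We do not treat the equivariant setting or the larger family of \cite{ChKa}.
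\end{enumerate}

Several ideas are borrowed. Dimension counts of this kind give the quantum Chevalley formula for homogeneous spaces \cite{Bu01, FuWo, BuMi}. Lemma \ref{lem:kernel} is Buch's estimate for the kernel of a curve \cite{Bu03}, and Lemma \ref{lem:DG} is an inequality of Diaconis and Graham \cite{DiGr}. Lemma \ref{lem:elem} adapts the operator argument of \cite[Section 5]{FGP}. The check of unobstructedness in Lemma \ref{lem:curve} and the substitution that proves Theorem \ref{thm:hom} are as in \cite{LSXY}. All of these lemmas are proved in full below.

Section 2 collects the background. Theorems \ref{thm:two} and \ref{thm:monk} are proved in Section 3, and the other three theorems in Section 4.

\section{Notations}

\subsection{Combinatorics of $S_n$}
We write $s_i=t_{i,i+1}$, $\ell$ for the length, and $w_0$ for the longest permutation. The condition $u\leq w_0s_{n-1}$ in the Bruhat order means $u(n)\neq1$. The word $t_{ab}=s_a\cdots s_{b-2}s_{b-1}s_{b-2}\cdots s_a$ is reduced, of length $2(b-a)-1$.

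Vectors $d\in\bbZ^{n-1}$ are compared entrywise, and $|d|=\sum_id_i$. The vector $\alpha_{ab}$ has entry $1$ in positions $a,\dots,b-1$ and $0$ elsewhere. For $w\in S_n$, define $\mu(w)\in\bbZ^{n-1}$ by
$$\mu_i(w)=\#\{j\leq i\mid w(j)>i\}.$$
Thus $\mu(t_{ab})=\alpha_{ab}$. Also, $\mu_{n-1}(w)$ is $0$ if $w(n)=n$, and is $1$ otherwise. Let $r(w)$ be the least number of transpositions whose product is $w$.

\begin{lemma}[Diaconis-Graham]\label{lem:DG}
Every $w\in S_n$ satisfies $\ell(w)+r(w)\leq2|\mu(w)|$.
\end{lemma}
\begin{proof}
We have $|\mu(w)|=\sum_j\max(w(j)-j,0)$, so $2|\mu(w)|=\sum_j|w(j)-j|$. We induct on this number, the case $w=\id$ being trivial. Let $b$ be the largest integer moved by $w$. Put $a=w^{-1}(b)$, $c=w(b)$ and $m=b-\max(a,c)>0$. The permutation $w'=wt_{ab}=t_{cb}w$ fixes $b$, sends $a$ to $c$, and agrees with $w$ elsewhere. Hence
$$2|\mu(w)|-2|\mu(w')|=(b-a)+(b-c)-|a-c|=2m.$$
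One of $t_{ab}$, $t_{cb}$ has length $2m-1$, so $\ell(w)\leq\ell(w')+2m-1$. Since $r(w)\leq r(w')+1$, the inequality for $w'$ implies the one for $w$.
\end{proof}

\subsection{Topology of $F\ell_n$ and $X$}
The facts in this subsection are classical; see \cite{BGG, Dem, Man}. Setting $x_i=c_1((\mathcal S_i/\mathcal S_{i-1})^\vee)$ gives $H^*(F\ell_n,\bbZ)=\bbZ[x]/(e_1^n,\dots,e_n^n)$, and $\mathfrak S_u$ represents $\sigma^u$. In particular $\sigma^{s_k}=x_1+\dots+x_k$, and the divisor $X$ has class $\sigma^{s_{n-1}}=-x_n$.

Let $\partial_ig=(g-s_ig)/(x_i-x_{i+1})$, and let $\partial_w=\partial_{i_1}\cdots\partial_{i_l}$ for a reduced word $w=s_{i_1}\cdots s_{i_l}$. These operators descend to $H^*(F\ell_n,\bbZ)$, where
\begin{equation}\label{eq:classical}
\sigma^{s_k}\cup\sigma^u=\sum_{u\lessdot_kv}\sigma^v,\qquad
\partial_{t_{ab}}\sigma^u=\begin{cases}\sigma^{ut_{ab}},&\text{if }\ell(ut_{ab})=\ell(u)-\ell(t_{ab}),\\0,&\text{otherwise}.\end{cases}
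\end{equation}

The orbits of $GL_n$ on $F\ell_n\times F\ell_n$ are indexed by $w\in S_n$. The orbit $O_w$ consists of the pairs $(V,W)$ such that, for some basis $v_1,\dots,v_n$ of $\bbC^n$ and all $i$,
\begin{equation}\label{eq:basis}
V_i=\langle v_1,\dots,v_i\rangle,\qquad W_i=\langle v_{w(1)},\dots,v_{w(i)}\rangle.
\end{equation}
For such a pair, $\dim(V_i\cap W_i)=i-\mu_i(w)$. The orbit has dimension $\dim F\ell_n+\ell(w)$, and
\begin{equation}\label{eq:BGG}
\int_{[\overline{O_w}]}f\boxtimes g=\int_{F\ell_n}f\cup\partial_wg\qquad\text{for }f,g\in H^*(F\ell_n).
\end{equation}
Indeed, the Bott-Samelson resolution of $\overline{O_w}$ is a tower of $\bbP^1$-bundles over the first factor, and integration along their fibers applies $\partial_{i_l},\dots,\partial_{i_1}$ in turn.

The restriction of $\sigma^u$ to $X$ is the basis element $\xi^u$ if $u(n)\neq1$, and is zero otherwise. By Gasharov and Reiner \cite{GaRe}, the map $g\mapsto\overline g$ induces an isomorphism
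\begin{equation}\label{eq:GR}
\bbZ[x]/(e_1^n,\dots,e_{n-1}^n,e_{n-1}^{n-1})\cong H^*(X,\bbZ).
\end{equation}

\subsection{Quantum cohomology}\label{sec:qh}
We identify $d\in H_2(X,\bbZ)$ with the vector of integers $d_i=\int_d\xi^{s_i}$. For a curve, $d_i\geq0$ is the degree of its projection to $Gr(i,n)$. By adjunction,
$$\deg q^d:=\int_dc_1(X)=2|d|-d_{n-1}.$$
So $q_{n-1}$ has degree $1$, and the other $q_i$ have degree $2$.

We use the following standard facts \cite{Beh, BeFa}. The space $\Mbar_{0,2}(X,d)$ of stable maps carries a virtual class in its rational Chow group, of dimension
$$N_d=\dim X+\deg q^d-1.$$
The open locus of maps $\varphi:C\to X$ with $H^1(C,\varphi^*T_X)=0$ is smooth of dimension $N_d$, and there the virtual class restricts to the fundamental class. With $\ev:\Mbar_{0,2}(X,d)\to X\times X$ the evaluation map, the two-point invariants are
$$\langle\beta,\gamma\rangle_d=\int_{\Gamma_d}\beta\boxtimes\gamma,\qquad\text{where}\quad\Gamma_d:=\ev_*[\Mbar_{0,2}(X,d)]^{\rm vir}.$$
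The fundamental class axiom gives $\langle\beta,1\rangle_d=0$ for $d\neq0$. The quantum product makes $QH^*(X)=H^*(X,\bbQ)[q]$ a commutative and associative $\bbQ[q]$-algebra with unit $1$. For $D\in H^2(X)$, the divisor axiom gives
\begin{equation}\label{eq:divisor}
\int_X\beta\cup(D\star\gamma)=\int_X\beta\cup D\cup\gamma+\sum_{d\neq0}\Big(\int_dD\Big)\langle\beta,\gamma\rangle_d\,q^d.
\end{equation}
We put $QH^*(X,\bbZ)=H^*(X,\bbZ)[q]$. The proof of Theorem \ref{thm:pres} will also show that this is a subring.

\section{Quantum Monk-Chevalley formula for $X$}

Fix a degree $d\geq0$ with $d\neq0$. In this section we determine $\Gamma_d$. Put $\Omega_w=O_w\cap(X\times X)$, and consider the closed set
$$Z_d:=\{(V,W)\in X\times X\mid\dim(V_i\cap W_i)\geq i-d_i\text{ for all }i\}=\bigsqcup_{\mu(w)\leq d}\Omega_w.$$

\subsection{The dimension count}

\begin{lemma}\label{lem:kernel}
The image of $\ev:\Mbar_{0,2}(X,d)\to X\times X$ lies in $Z_d$.
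\end{lemma}
\begin{proof}
We must show that two points $A,B$ on a connected genus zero curve of degree $e$ in $Gr(i,n)$ satisfy $\dim A/(A\cap B)\leq e$. The left side obeys the triangle inequality, so it suffices to treat a map from $\bbP^1$. The tautological bundle pulls back to $\bigoplus_{j=1}^i\mathcal O(-a_j)\subset\mathcal O^{\oplus n}$, with $a_j\geq0$ and $\sum_ja_j=e$. At least $i-e$ of the summands are trivial. They span a constant subspace of $\bbC^n$, which lies in $A\cap B$.
\end{proof}

\begin{lemma}\label{lem:transverse}
If $w(n)=n$, then $\Omega_w$ is the transverse intersection of $O_w$ with the divisor $X\times F\ell_n$. Otherwise it is the transverse intersection of $O_w$ with the two divisors $X\times F\ell_n$ and $F\ell_n\times X$. In both cases $\Omega_w$ is smooth, of pure dimension $\dim X+\ell(w)-\mu_{n-1}(w)$.
\end{lemma}
\begin{proof}
The divisor $X$ is the preimage of a hyperplane $H$ in the projective space $Gr(n-1,n)$. The map $(V,W)\mapsto(V_{n-1},W_{n-1})$ sends $O_w$ onto the diagonal of $Gr(n-1,n)^2$ if $w(n)=n$, and onto the complement of the diagonal otherwise. It is smooth onto its image, being an equivariant map of $GL_n$-orbits. Now $\Omega_w$ is the preimage of $H\times H$. This is cut out transversally by the first hyperplane condition on the diagonal, and by both conditions on the complement.
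\end{proof}

\begin{prop}\label{prop:count}
Every stratum $\Omega_w$ of $Z_d$ has dimension at most $N_d$. Equality holds exactly in the following cases:
\begin{enumerate}
\item $d=\alpha_{ab}$ and $w=t_{ab}$ for some $a<b$;
\item $d=\alpha_{n-1,n}$ and $w=\id$, so that $\Omega_w$ is the diagonal $\Delta$ of $X\times X$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:DG}, we have $\ell(w)-\mu_{n-1}(w)\leq\deg q^{\mu(w)}-r(w)$. So Lemma \ref{lem:transverse} gives
\begin{equation}\label{eq:count}
N_d-\dim\Omega_w\ \geq\ \deg q^{d-\mu(w)}+r(w)-1.
\end{equation}
The integers $\deg q^{d-\mu(w)}$ and $r(w)$ are nonnegative, and they are not both zero because $d\neq0$. So the right side is nonnegative. It vanishes only when these two integers are $(0,1)$ or $(1,0)$, which are the cases (1) and (2). In both cases Lemma \ref{lem:transverse} gives $\dim\Omega_w=N_d$.
\end{proof}

\subsection{Curves of degree $\alpha_{ab}$}

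\begin{lemma}\label{lem:curve}
Let $d=\alpha_{ab}$ and $(V,W)\in\Omega_{t_{ab}}$. Then $\ev^{-1}(V,W)$ consists of a single stable map. It is the embedding of a smooth rational curve $C\subset X$, and $H^1(C,T_X|_C)=0$.
\end{lemma}
\begin{proof}
Choose a basis as in \eqref{eq:basis}, and let $\Pi=\langle v_a,v_b\rangle$. For $a\leq i<b$ we have $V_i+W_i=(V_i\cap W_i)\oplus\Pi$, and for the other $i$ we have $V_i=W_i$. Each line $L\subset\Pi$ gives a flag $U(L)$, with
$$U(L)_i=(V_i\cap W_i)\oplus L\quad\text{for }a\leq i<b,\qquad U(L)_i=V_i\quad\text{otherwise}.$$
These flags form a curve $C\cong\bbP^1$ of degree $d$ through $V$ and $W$. It lies in $X$, because $U(L)_{n-1}\supset V_{n-1}\cap W_{n-1}\supset F_1$.

Now take any stable map in $\ev^{-1}(V,W)$, and let $U$ be a flag in its image. The projection of this image to $Gr(i,n)$ is a point if $d_i=0$, and is the line through $V_i$ and $W_i$ if $d_i=1$. So $U_i=V_i$ in the first case. In the second case $U_i=(V_i\cap W_i)\oplus L_i$, where $L_i=U_i\cap\Pi$ is a line. The lines $L_a\subset\dots\subset L_{b-1}$ must coincide, so $U\in C$. The stable map therefore has degree one onto $C$. Its two marked points have distinct images, so stability rules out contracted components. Hence it is an isomorphism onto $C$.

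Finally, twist the normal sequence
$$0\to T_X|_C\to T_{F\ell_n}|_C\to\mathcal O(d_{n-1})\to0$$
by $\mathcal O(-1)$. As $T_{F\ell_n}$ is globally generated, we get $h^1(T_X|_C(-1))\leq h^0(\mathcal O(d_{n-1}-1))\leq1$. So $T_X|_C$ has no summand of degree at most $-2$, that is, $H^1(C,T_X|_C)=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:two} and \ref{thm:monk}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:two}}]
By Lemma \ref{lem:kernel}, we may regard $\Gamma_d$ as a class in the Chow group $A_{N_d}(Z_d)_\bbQ$. By Proposition \ref{prop:count}, this group has a basis consisting of the $N_d$-dimensional components of $Z_d$. If $d$ is not of the form $\alpha_{ab}$, there are none, and $\Gamma_d=0$.

Let $d=\alpha_{ab}$ and $t=t_{ab}$. The basis consists of the components of $\overline{\Omega_t}$, together with $\Delta$ when $a=n-1$. Since $\Omega_t$ has pure dimension $N_d=\dim Z_d$, it has a dense subset $Z^\circ$ that is open in $Z_d$. We compare two classes in $A_{N_d}(Z_d)_\bbQ$ which both restrict to $[Z^\circ]$.

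The first is $\Gamma_d$. By Lemma \ref{lem:curve}, the stable maps over $Z^\circ$ are unobstructed and have no nontrivial automorphisms, and $\ev$ is bijective over $Z^\circ$. So there the virtual class is the fundamental class, and it pushes forward to $[Z^\circ]$.

The second is the intersection product $\Gamma'$ of $[\overline{O_t}]$ with the divisor $X\times F\ell_n$ if $b<n$, and with both $X\times F\ell_n$ and $F\ell_n\times X$ if $b=n$. The closed conditions $\dim(V_i\cap W_i)\geq i-d_i$ hold on $\overline{O_t}$, and they include $V_{n-1}=W_{n-1}$ when $b<n$. So $\Gamma'$ is a class on $Z_d$. It restricts to $[Z^\circ]$ by Lemma \ref{lem:transverse}.

It follows that $\Gamma_d=\Gamma'+m[\Delta]$ for some $m\in\bbQ$, with $m=0$ unless $a=n-1$. Since $X$ has class $-x_n$, formula \eqref{eq:BGG} gives
$$\langle\overline f,\overline g\rangle_d=\begin{cases}\int_X\overline f\cup\overline{\partial_tg},&\text{if }b<n,\\[3pt]
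\int_X\overline f\cup\big(\overline{\partial_t(-x_ng)}+m\,\overline g\big),&\text{if }b=n.\end{cases}$$
For $a=n-1$, take $g=1$. The left side vanishes for every $f$, and $\partial_{n-1}(-x_n)=1$. Hence $m=-1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:monk}}]
By \eqref{eq:divisor} and Theorem \ref{thm:two}, the product $\xi^{s_k}\star\xi^u$ is the restriction to $X$ of
$$\sigma^{s_k}\cup\sigma^u+\sum_{a\leq k<b<n}q_{ab}\,\partial_{t_{ab}}\sigma^u+\sum_{a\leq k}q_{an}\,\partial_{t_{an}}(\sigma^{s_{n-1}}\cup\sigma^u)-\delta_{k,n-1}\,q_{n-1}\,\sigma^u.$$
Expanding by \eqref{eq:classical} gives the four terms of the statement, in the same order. The permutations in the second and third sums automatically index basis elements. Indeed, in the second sum $ut_{ab}(n)=u(n)\neq1$, and in the third $\ell(wt_{an})>\ell(w)$ forces $w(n)>w(a)\geq1$.
\end{proof}

\section{Ring presentation and quantum Schubert polynomials for $X$}

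Let $\Theta:\bbZ[x,q]\to QH^*(X)$ be the homomorphism of $\bbZ[q]$-algebras with $\Theta(x_i)=\overline{x_i}$. Thus $\Theta(g)$ is computed with the quantum product, while $\overline g$ is computed with the cup product. In this section we compare the two. All maps are extended linearly in $\lambda$.

\subsection{Quantum elementary polynomials}
We have $\int_{\alpha_{ab}}\overline{x_k}=\delta_{k,a}-\delta_{k,b}$. So \eqref{eq:divisor} and Theorem \ref{thm:two} give, for $1\leq k\leq n$,
\begin{equation}\label{eq:xk}
\overline{x_k}\star\overline g=\overline{x_kg}+\sum_{b>k}q_{kb}\,\overline{T_{kb}\,g}-\sum_{a<k}q_{ak}\,\overline{T_{ak}\,g}.
\end{equation}
We need two properties of the operators \eqref{eq:T}:
\begin{equation}\label{eq:kill}
T_{n-1,n}=-x_{n-1}\partial_{n-1},\qquad\text{and}\qquad T_{ab}\,g=0\ \text{ whenever }s_ag=g.
\end{equation}
The first is the Leibniz rule $\partial_{n-1}(-x_ng)=g-x_{n-1}\partial_{n-1}g$, and it implies the second for $a=n-1$. For $a<n-1$, the rightmost factor of $\partial_{t_{ab}}$ is $\partial_a$, which kills both $g$ and $x_ng$.

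Put $p_k=\prod_{j\leq k}(1+\lambda x_j)=\sum_ie_i^k\lambda^i$, so that $\partial_kp_k=\lambda p_{k-1}$. Set $P_0=p_0=1$ and $P_{-1}=p_{-1}=q_0=0$. Expanding the determinants along their last columns, we obtain
\begin{align}
P_k&=(1+\lambda x_k)P_{k-1}+\lambda^2q_{k-1}P_{k-2},\label{eq:rec}\\
\hat P_n&=(1+\lambda x_n)P_{n-1}-\lambda^2q_{n-1}x_{n-1}P_{n-2}-\lambda^3q_{n-1}q_{n-2}P_{n-3}\notag\\
&=(1+\lambda x_n)P_{n-1}-\lambda q_{n-1}(P_{n-1}-P_{n-2}).\label{eq:hat}
\end{align}

\begin{lemma}\label{lem:elem}
Let $0\leq k\leq n-1$, and let $g\in\bbZ[x]$ be symmetric in $x_1,\dots,x_{k+1}$. Then $\Theta(P_k)\star\overline g=\overline{p_kg}$. Moreover, $\Theta(\hat P_n)=1$.
\end{lemma}
\begin{proof}
The case $k=0$ is trivial. For $k\geq1$, the polynomial $p_{k-1}g$ is fixed by every $s_a$ with $a\leq k$ and $a\neq k-1$. By \eqref{eq:kill}, the only operator in \eqref{eq:xk} that can act nontrivially on it is $T_{k-1,k}=\partial_{k-1}$. Thus
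$$\overline{x_k}\star\overline{p_{k-1}g}=\overline{x_kp_{k-1}g}-\lambda q_{k-1}\,\overline{p_{k-2}g}.$$
By \eqref{eq:rec} and induction on $k$,
$$\Theta(P_k)\star\overline g=(1+\lambda\overline{x_k})\star\overline{p_{k-1}g}+\lambda^2q_{k-1}\,\overline{p_{k-2}g}=\overline{p_kg}.$$

In the same way, only $T_{n-1,n}$ contributes to $\overline{x_n}\star\overline{p_{n-1}}$. We have $-T_{n-1,n}\,p_{n-1}=\lambda x_{n-1}p_{n-2}=p_{n-1}-p_{n-2}$, so
$$\overline{x_n}\star\overline{p_{n-1}}=\overline{x_np_{n-1}}+q_{n-1}(\overline{p_{n-1}}-\overline{p_{n-2}}).$$
The first part with $g=1$ gives $\Theta(P_k)=\overline{p_k}$ for $k<n$. Hence \eqref{eq:hat} yields $\Theta(\hat P_n)=\overline{p_n}=1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:pres}, \ref{thm:poly} and \ref{thm:hom}}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:pres} and \ref{thm:poly}}]
Let $R$ be the quotient ring in Theorem \ref{thm:pres}. Lemma \ref{lem:elem} gives $\Theta(\hat E_i^n)=0$ for $i\geq1$, and $\Theta(E_{n-1}^{n-1})=\overline{e_{n-1}^{n-1}}=0$. So $\Theta$ factors through $R$.

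The product $e^{k+1}_{i_{k+1}}\cdots e^{n-1}_{i_{n-1}}$ is symmetric in $x_1,\dots,x_{k+1}$. We may therefore apply Lemma \ref{lem:elem} for $k=n-1,\dots,1$ in turn, and find
$$\Theta(E^1_{i_1}\cdots E^{n-1}_{i_{n-1}})=\overline{e^1_{i_1}\cdots e^{n-1}_{i_{n-1}}}.$$
By linearity, $\Theta(\mathfrak S_w^q)=\overline{\mathfrak S_w}=\xi^w$ for $w\leq w_0s_{n-1}$.

We conclude by the usual argument of Siebert and Tian \cite{SiTi}. Give each $x_i$ degree $1$, and each $q_i$ its positive degree from Section \ref{sec:qh}. By \eqref{eq:rec} and \eqref{eq:hat}, the relations of $R$ and the polynomials $\mathfrak S^q_w$ are homogeneous. By \eqref{eq:GR}, the classes $[\mathfrak S_w^q]$ with $w\leq w_0s_{n-1}$ span $R/(q_1,\dots,q_{n-1})$ over $\bbZ$. By induction on the degree, they span $R$ over $\bbZ[q]$. Since $\Theta$ takes them to the $\bbZ[q]$-basis $\{\xi^w\}$, it maps $R$ isomorphically onto $QH^*(X,\bbZ)$. The inverse map is the required $\Psi_q$, and it sends $\xi^w$ to $[\mathfrak S_w^q]$.
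\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:hom}}]
By \cite{GiKi, CF}, we have $QH^*(F\ell_n,\bbZ)=\bbZ[x,q]/(E_1^n,\dots,E_n^n)$, with $\sigma^{s_k}=[x_1+\dots+x_k]$. Let $\rho$ be the ring endomorphism of $\bbZ[x,q]$ given by
$$x_{n-1}\mapsto x_{n-1}+q_{n-1},\qquad x_n\mapsto x_n-q_{n-1},\qquad q_{n-1}\mapsto q_{n-1}(q_{n-1}-x_n),$$
and fixing the other variables. By \eqref{eq:rec} and \eqref{eq:hat},
\begin{align*}
\rho(P_n)&=\big(1+\lambda(x_n-q_{n-1})\big)\big(P_{n-1}+\lambda q_{n-1}P_{n-2}\big)+\lambda^2q_{n-1}(q_{n-1}-x_n)P_{n-2}\\
&=\hat P_n.
\end{align*}
So $\Theta\circ\rho$ kills $E_1^n,\dots,E_n^n$ by Lemma \ref{lem:elem}. The induced homomorphism takes the stated values, because $-\overline{x_n}=\xi^{s_{n-1}}$.
\end{proof}

\end{document}
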